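\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\bs}{\setminus}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rp}{\mathbb{R}\mathrm{P}^2}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Separability and partial duals in higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moffatt used separability to characterize the edge sets that give plane and projective-plane partial duals, and showed that his characterizations fail on every other surface. We prove that separability determines the genus of a partial dual on all surfaces, provided that the embedding is sufficiently representative. If $G$ has representativity at least $r\geq 2$ and Euler genus $\ga\leq (r-2)^r+1$, then we determine all of its partial duals of Euler genus less than $\ga+2r-2$. In particular, none has genus less than $\ga$, and those of genus $\ga$ are obtained by dualling join-summands. With no restriction on $\ga$, an edge set that does not define a biseparation gives a partial dual of Euler genus at least $2+(1-2/r)(\ga-2)$. The factor $1-2/r$ is best possible for every $r$, and the representativity that we require, which has order $\log\ga/\log\log\ga$, is best possible up to a factor of $3/2+o(1)$.
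\end{abstract}

\keywords{Biseparation, embedded graph, face-width, join, partial dual, representativity, ribbon graph, separability.}
\subjclass[2020]{Primary: 05C10. Secondary: 05C35, 05C40.}

\maketitle

\section{Introduction}

Chmutov's partial duality \cite{Ch09} associates an embedded graph $G^A$ with each set $A$ of edges of an embedded graph $G$. The empty set gives $G$, and the whole edge set gives the geometric dual $G^*$. The sets in between can give graphs on quite different surfaces, and the Euler genus $\ga(G^A)$ can be much larger or much smaller than $\ga(G)$. This paper is about the following question, raised by Moffatt in \cite{Mo13}.
\begin{itemize}
\item Given $G$ and an integer $k$, which sets $A$ have $\ga(G^A)=k$?
\end{itemize}

Moffatt answered the question for $k\leq 1$ in terms of separability. There is a standard measure $\la(A)$ of how tightly the subgraphs $G|_A$ and $G|_{A^c}$ are attached to one another. It equals $n-1$ when $G$ is their $n$-sum, and it vanishes exactly when $A$ defines a \emph{biseparation}. Moffatt proved that $\ga(G^A)=\ga(G|_A)+\ga(G|_{A^c})$ if and only if $A$ defines a biseparation, and that every set $A$ with $\ga(G^A)\leq 1$ defines one. He deduced that partial duals that are both plane, or both in the real projective plane $\rp$, are related by a local move called dualling a join-summand. (The plane case is from \cite{Mo12}.) He also showed that the last two statements fail in every higher genus \cite[Remarks~4.4 and~5.6]{Mo13}.

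We show that such failures require a short non-contractible curve, and we determine how short. The \emph{representativity}, or face-width, of $G$ is the least number of times that a non-contractible closed curve can meet $G$. Our main result (Theorem~\ref{t.main}) implies that if $G$ has representativity at least $r\geq 2$, and one of $G$ and $G^A$ has Euler genus at most $(r-2)^r+1$, then
\begin{equation}\label{e.intro}
\min\{\ga(G^A)-\ga(G),\,2r-2\}=\min\{2\la(A),\,2r-2\}.
\end{equation}
Thus, below $\ga(G)+2r-2$, the genus of a partial dual is determined by separability alone. This gives a characterization of the sets $A$ with $\ga(G^A)=k$ (Theorem~\ref{t.char}), and it extends Moffatt's local move to every surface (Theorem~\ref{t.same}). The main result also gives a bound that needs no hypothesis on the genus: if $A$ does not define a biseparation, then
\begin{equation}\label{e.ratio}
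\ga(G^A)-2\geq \Bigl(1-\frac2r\Bigr)\bigl(\ga(G)-2\bigr).
\end{equation}
For instance, partial duality cannot reduce the genus of a polyhedral map by a factor of more than three.

We then show that these results are sharp. The number $2r-2$ in \eqref{e.intro} cannot be increased (Example~\ref{x.rp}), and neither can the factor $1-2/r$ in \eqref{e.ratio} (Theorem~\ref{t.cox}). Representativity $(1+o(1))\log\ga/\log\log\ga$ is enough to ensure that no partial dual has smaller genus than $G$, while $(\frac23-o(1))\log\ga/\log\log\ga$ is not (Theorem~\ref{t.girth}). We do not determine the constant between $\frac23$ and $1$. It depends on the least order of a graph of given degree and girth (Remark~\ref{r.gap}).

The closest earlier extension of \cite{Mo13} is due to Chun, Hall, Merino, Moffatt and Noble \cite{CHMMN}. Working with delta-matroids, they proved that $\ga(G^A)=\ga(G|_A)+\ga(G|_{A^c})+2\la(A)$. This does not compare $\ga(G^A)$ with $\ga(G)$, because the two subgraphs may carry far less genus than $G$, and controlling that loss is the issue here. Excluded minors for $k\leq1$ are given in \cite{CHMMN,Mo16}. Gross, Mansour and Tucker \cite{GMT} began the enumeration of partial duals by genus, and Ellingham and Zha \cite{EZ} studied when a partial dual is a closed $2$-cell embedding.

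The idea that large representativity makes an embedding rigid comes from the theory of re-embeddings of a fixed graph, starting with Robertson and Vitray \cite{RV}. A threshold of order $\log\ga/\log\log\ga$ also occurs there, by work of Seymour and Thomas \cite{ST} and Mohar \cite{Moh}, with examples due to Archdeacon \cite{Ar}. Those theorems do not apply to our problem, since partial duality changes the underlying graph.

Section~\ref{s2} sets out the terminology. Section~\ref{s3} states and proves the main result, and Section~\ref{s4} derives the characterizations and the local move from it. Section~\ref{s5} contains the extremal constructions.

\section{Ribbon graphs, separations and representativity}\label{s2}

Here we fix notation and collect the standard facts that we need. We follow \cite{Mo13} for ribbon graphs and \cite{MT} for curves on surfaces.

\subsection{Partial duals}

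Throughout, $G=(V,E)$ is a connected ribbon graph with at least one edge. Capping off its boundary components with a set $F$ of faces embeds it cellularly in a closed surface $\Sigma$, and
\[\ga(G)=2-|V|+|E|-|F|=\dim H_1(\Sigma;\mathbb{Z}_2).\]
We identify the edges of $G^*$ with those of $G$. For $A\subseteq E$ we write $A^c=E\bs A$, and $G|_A$ for the ribbon subgraph formed by the edges in $A$ and their ends.

Let $f(A)=f_G(A)$ be the number of boundary components of the spanning ribbon subgraph $(V,A)$. This subgraph and the spanning ribbon subgraph $(F,A^c)$ of $G^*$ are complementary subsurfaces of $\Sigma$, so $f_G(A)=f_{G^*}(A^c)$. The \emph{partial dual} $G^A$ is formed by sewing a new vertex into each boundary component of $(V,A)$ and discarding the interiors of the old vertices. It is connected, and has $f(A)$ vertices and $f(A^c)$ faces \cite{Ch09}. Hence
\begin{equation}\label{e.euler}
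\ga(G^A)-\ga(G)=|V|+|F|-f(A)-f(A^c).
\end{equation}
In particular, $\ga(G^A)$ does not change if $A$ is replaced by $A^c$, or if $G$ is replaced by $G^*$.

\subsection{Separations and joins}

Let $\rk(A)=\rk_G(A)$ be the size of a largest forest of $G$ contained in $A$, and let
\[\la(A)=\la_G(A)=\rk(A)+\rk(A^c)-\rk(E).\]
Form a graph $\T(A)$ whose vertices are the components of $G|_A$ and of $G|_{A^c}$. Each vertex of $G$ that lies in both subgraphs gives an edge of $\T(A)$, joining the two components that contain it. This graph is connected, and counting its edges and vertices shows that its cycle space has dimension $\la(A)$. The set $A$ defines a \emph{biseparation} when $\T(A)$ is a tree, that is, when $\la(A)=0$.

We say that $G$ is the \emph{join} $P\vee Q$ if it is the union of connected ribbon subgraphs $P$ and $Q$, each with an edge, that have only one vertex in common and whose edges meet that vertex in disjoint arcs of its boundary. A ribbon graph that is not a join is \emph{prime}. Every $G$ can be written as $G_1\vee\cdots\vee G_l$, bracketed from the left, with each $G_i$ prime. Also $(P\vee Q)^A=P^{A\cap E(P)}\vee Q^{A\cap E(Q)}$. (See \cite{Mo12,Mo13} for these facts.) The quantities $\ga(G)$, $\ga(G^A)$ and $\la(A)$ are all additive over joins.

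The set $A$ defines a \emph{join-biseparation} if $G=G_1\vee\cdots\vee G_l$, for some $l\geq1$, with $A$ a union of some of the sets $E(G_i)$. Two ribbon graphs are related by \emph{dualling join-summands} if they are geometric duals, or are connected by a sequence of moves $P\vee Q\mapsto P\vee Q^*$.

\subsection{The radial graph}

The \emph{radial graph} $R\subset\Sigma$ has a \emph{node} in each vertex and in each face of $G$. It has an edge, which we call a \emph{corner}, for each occurrence of a vertex on the boundary of a face. It is bipartite and its faces are quadrilaterals, one for each edge of $G$. Conversely, every bipartite quadrangulation is a radial graph. The ribbon graphs $G$ and $G^*$ have the same radial graph.

The \emph{representativity} $\rho(G)$ is half the length of a shortest non-contractible cycle of $R$, with $\rho(G)=\infty$ when $G$ is plane. This agrees with the definition by curves given in the introduction \cite[Section~5.5]{MT}. Every closed walk in $R$ of length less than $2\rho(G)$ is contractible.

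\begin{proposition}\label{p.join}
Suppose that $\rho(G)\geq2$.
\begin{enumerate}
\item If $G$ is prime, then $R$ is a simple graph.
\item If $G=P\vee Q$, then one of $P$ and $Q$ is plane, and both have representativity at least $\rho(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Every $2$-cycle of $R$ bounds a disc. The edges of $G$ on its two sides then express $G$ as a join, which proves the first item.

If $G=P\vee Q$, then the two corners that lie between an edge of $P$ and an edge of $Q$ form a $2$-cycle separating $P$ from $Q$. One side, containing $Q$ say, is a disc, so $Q$ is plane. The radial graph of $P$ is obtained from $R$ by deleting the interior of this disc and one of the two corners. It is thus a subgraph of $R$ in the same surface, so $\rho(P)\geq\rho(G)$.
\end{proof}

We also use the Moore bound of Alon, Hoory and Linial \cite{AHL}. If a graph has $n$ vertices, average degree at least $d\geq2$, and girth at least $2r$, then
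\begin{equation}\label{e.moore}
n\geq 2\sum_{i=0}^{r-1}(d-1)^i.
\end{equation}

\section{Representativity and the genus of a partial dual}\label{s3}

In this section we prove the main result. We first express the change in genus in terms of the part of the radial graph that lies between $A$ and $A^c$.

\subsection{Interfaces and zigzags}

Say that a quadrilateral of $R$ has \emph{type} $A$ or $A^c$ according to the set that contains its edge.

\begin{definition}
The \emph{interface} $H(A)$ is the subgraph of $R$ formed by the corners that have a quadrilateral of each type beside them, together with their ends. It cuts a neighbourhood of each of its nodes into \emph{sectors}, whose types alternate.

Each corner of $H(A)$ bounds four sectors, two at each end. Pair each of these with the sector of the other type at the other end of the corner. These pairings arrange all of the sectors into disjoint cyclic sequences, which we call \emph{zigzags}.
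\end{definition}

We regard a zigzag as a closed walk in $H(A)$ that turns alternately left and right. If $H(A)$ has $\ell$ corners, then it has $2\ell$ sectors, so the lengths of its zigzags sum to $2\ell$. Neither the interface nor its zigzags change if $A$ is replaced by $A^c$, or $G$ by $G^*$.

The formula in the next proposition is a form of the genus change formula of Chmutov and Vignes-Tourneret \cite{CVT} (see also \cite{Ch24}).

\begin{proposition}\label{p.zig}
The zigzags of $H(A)$ correspond bijectively to the boundary components of $(V,A)$ and of $(V,A^c)$ that cross $H(A)$, and each is freely homotopic to its boundary component. If $H(A)$ has $v$ nodes and $z$ zigzags, then
\[\ga(G^A)=\ga(G)+v-z.\]
\end{proposition}

\begin{proof}
The boundary of $(V,A)$ crosses every corner once. In a quadrilateral of type $A$ it consists of two arcs that cut off the face nodes. In one of type $A^c$ it consists of two arcs that cut off the vertex nodes. A component that avoids $H(A)$ therefore encircles a face all of whose edges are in $A$, or a vertex all of whose edges are in $A^c$. Any other component runs alternately across a sector of type $A$ at a face node and a sector of type $A^c$ at a vertex node, and so follows a zigzag.

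In the same way, the boundary of $(V,A^c)$ accounts for the remaining nodes outside $H(A)$ and the remaining zigzags. Thus $f(A)+f(A^c)=|V|+|F|-v+z$, and \eqref{e.euler} gives the formula.
\end{proof}

\subsection{The genus of a partial dual}

The following is our main result.

\begin{theorem}\label{t.main}
Let $r\geq2$ be an integer, let $G$ be a connected ribbon graph with $\rho(G)\geq r$, and let $A\subseteq E(G)$.
\begin{enumerate}
\item\label{m1} If $\la(A)\leq r-2$, then $\ga(G^A)=\ga(G)+2\la(A)$.
\item\label{m2} If $\la(A)\geq r-1$ and $\min\{\ga(G),\ga(G^A)\}\leq (r-2)^r+1$, then $\ga(G^A)\geq\ga(G)+2r-2$.
\item\label{m3} If $\la(A)\geq1$, then $\ga(G^A)-2\geq(1-2/r)(\ga(G)-2)$.
\end{enumerate}
The hypothesis on the genus in Item~\ref{m2} may be dropped if all vertices, or all faces, of $G$ have degree at most $r-2$.
\end{theorem}

The proof occupies the rest of this section. When the interface has only contractible cycles, the genus behaves as it does in the plane. Otherwise we remove the contractible zigzags without increasing the genus. All the remaining zigzags are long, so $z$ can be close to $v$ only if the interface is dense, and the Moore bound then forces the genus to be very large.

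Call a set $C\subseteq E$ \emph{null in $G$} if every cycle of $G$ contained in $C$ is zero in $H_1(\Sigma;\mathbb{Z}_2)$, or equivalently, separates $\Sigma$.

\begin{lemma}\label{l.null}
Let $A\subseteq E$.
\begin{enumerate}
\item\label{n1} If $C$ is the edge set of a component of $G|_A$ and is null in $G$, then $\ga(G^{A\bs C})\leq\ga(G^A)$.
\item\label{n2} If $A$ is null in $G$, then $\ga(G^A)\geq\ga(G)+2\la_{G^*}(A)$. Equality holds if $A$ is also null in $G^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that if $C$ is null in $G$ and $X\cap C=\emptyset$, then
\begin{equation}\label{e.add}
f(X\cup C)\geq f(X)+|C|-2\rk(C),
\end{equation}
with equality when $G|_X$ and $G|_C$ have no vertex in common. Add the edges of $C$ to $(V,X)$ one at a time, beginning with a maximal forest of $C$. Each forest edge lowers the number of boundary components by at most one. In the vertex-disjoint case it joins two components, and so lowers the number by exactly one. Each later edge completes a separating cycle. Its two sides then lie on different boundary components, so adding it has raised the number by one. This proves \eqref{e.add}.

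For Item~\ref{n1}, put $c=|C|-2\rk(C)$. By \eqref{e.add}, $f(A\bs C)=f(A)-c$ and $f(A^c\cup C)\geq f(A^c)+c$. The result follows from \eqref{e.euler}.

For Item~\ref{n2}, taking $X=\emptyset$ in \eqref{e.add} gives $f(A)=|V|+|A|-2\rk_G(A)$. Euler's formula gives
\[f(A^c)=f_{G^*}(A)\leq|F|+|A|-2\rk_{G^*}(A),\]
with equality, by \eqref{e.add}, if $A$ is null in $G^*$. Hence
\[\ga(G^A)-\ga(G)\geq 2\bigl(\rk_{G^*}(A)-(|A|-\rk_G(A))\bigr),\]
with the same case of equality. Sums of face boundaries of $G$ are the same as edge cuts of $G^*$. As $A$ is null in $G$, the cycle space of $G|_A$ therefore consists exactly of the edge cuts of $G^*$ contained in $A$. Comparing dimensions gives $|A|-\rk_G(A)=\rk_{G^*}(E)-\rk_{G^*}(A^c)$, so the right-hand side above is $2\la_{G^*}(A)$.
\end{proof}

\begin{lemma}\label{l.flat}
If every cycle of $H(A)$ is contractible, then one of $A$ and $A^c$ is null in both $G$ and $G^*$, and $\ga(G^A)=\ga(G)+2\la_G(A)$.
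\end{lemma}

\begin{proof}
The second statement follows from the first by applying Item~\ref{n2} of Lemma~\ref{l.null} to $G^*$. The first is clear if $\Sigma$ is the sphere, so suppose that it is not.

Take disjoint regular neighbourhoods of the components of $H(A)$, and let $N$ be one of them. Every closed curve in $N$ is contractible in $\Sigma$, so each boundary curve of $N$ bounds a disc. One of these discs contains $N$, for otherwise $\Sigma$ would be obtained from $N$ by attaching discs, and would be simply connected. Choose such a disc for each $N$. Their boundaries are disjoint, so any two of them are nested or disjoint.

The complement of the union of these discs is thus connected. It avoids $H(A)$, so it meets quadrilaterals of only one type. The quadrilaterals of the other type lie in the discs, and so does every cycle of $G$ or $G^*$ formed by their edges.
\end{proof}

\begin{lemma}\label{l.lambda}
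Suppose that $R$ is simple and that $A$ is a non-empty proper subset of $E$. Then $\la_G(A)\geq1$. If $H(A)$ has a non-contractible cycle, then $\la_G(A)$ and $\la_{G^*}(A)$ are both at least $\rho(G)-1$.
\end{lemma}

\begin{proof}
The edges of $\T(A)$ are the vertex nodes of $H(A)$. Take a face node $x$ of $H(A)$, walk round the boundary of that face, and record the component of $G|_A$ or $G|_{A^c}$ containing each edge. The component changes exactly at the corners that belong to $H(A)$. We obtain a closed walk in $\T(A)$ whose edges are the neighbours of $x$ in $H(A)$, each used once because $R$ is simple. So the neighbourhood of $x$ is a non-zero element of the cycle space of $\T(A)$ over $\mathbb{Z}_2$. As $H(A)$ is non-empty, $\la_G(A)\geq1$.

Now let $u_1x_1u_2x_2\cdots u_jx_j$ be a shortest non-contractible cycle of $H(A)$, where the $x_i$ are face nodes. Then $j\geq\rho(G)$. The cycle has no chord, since a chord would split it into two shorter cycles, one of them non-contractible. The neighbourhood of $x_i$ therefore meets $\{u_1,\ldots,u_j\}$ in $\{u_i,u_{i+1}\}$. It follows that the neighbourhoods of $x_1,\ldots,x_{j-1}$ are linearly independent, so $\la_G(A)\geq j-1$. The same argument applies to $G^*$.
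\end{proof}

\begin{lemma}\label{l.girth}
Let $K$ be a simple subgraph of $R$ with $v$ nodes and $\ell\geq2$ corners. Then $K$ has a spanning subgraph with at least $\ell/2+1$ corners and girth at least $2\rho(G)$. Moreover, $\ga(G)\geq 2+\ell/2-v$.
\end{lemma}

\begin{proof}
Suppose that $\Sigma\bs K$ has $p$ regions. If $p\geq2$, then the boundary of each region contains a cycle, which has at least four corners. So $p\leq\ell/2$, and this also holds when $p=1$. By deleting $p-1$ corners we can merge all of the regions. This leaves a spanning subgraph $J$, with at least $\ell/2+1$ corners, whose complement in $\Sigma$ is connected. No non-zero element of the cycle space of $J$ is then zero in $H_1(\Sigma;\mathbb{Z}_2)$. Hence every cycle of $J$ is non-contractible, and $\ga(G)\geq(\ell/2+1)-v+1$.
\end{proof}

\begin{lemma}\label{l.dense}
Suppose that $R$ is simple and $\rho(G)\geq r\geq2$. Let $B$ be a non-empty proper subset of $E$ such that no zigzag of $H(B)$ is contractible and $\ga(G^B)\leq\ga(G)+2r-3$. Then
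\begin{enumerate}
\item\label{d1} $\ga(G^B)-2\geq(1-2/r)(\ga(G)-2)$;
\item\label{d2} $G$ has a vertex and a face of degree at least $r-1$;
\item\label{d3} $\ga(G)$ and $\ga(G^B)$ are both at least $(r-2)^r+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=H(B)$ have $v$ nodes, $\ell$ corners and $z$ zigzags. Each zigzag has length at least $2r$, so $\ell\geq rz$. By Proposition~\ref{p.zig} and Lemma~\ref{l.girth},
\[\ga(G)-\ga(G^B)=z-v\leq\frac{\ell}{r}-v\leq\frac2r\Bigl(\frac{\ell}{2}-v\Bigr)\leq\frac2r(\ga(G)-2).\]
This is Item~\ref{d1}. The hypothesis on $\ga(G^B)$ says that $z\geq v-2r+3$, and so
\begin{equation}\label{e.many}
\ell\geq r(v-2r+3).
\end{equation}

As $H$ has a non-contractible closed walk, it has a non-contractible cycle. Let $Z$ be a shortest one, of length $s\geq2r$. As before, $Z$ has no chord. Also, a node outside $Z$ has at most two neighbours on $Z$. For three neighbours would cut $Z$ into three paths of length at least two. Each path would form, with that node, a cycle shorter than $Z$, and these three cycles cannot all be contractible.

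Let $H'$ be obtained from $H$ by deleting the nodes of $Z$. It has $u=v-s$ nodes and, by \eqref{e.many}, its number $\ell'$ of corners satisfies
\begin{equation}\label{e.rest}
\ell'\geq\ell-s-2u\geq(r-2)u+(r-1)s-r(2r-3)\geq(r-2)u+r.
\end{equation}
Every corner has one vertex node and one face node, so $H'$ has a node of each kind whose degree exceeds $r-2$. This proves Item~\ref{d2}.

For Item~\ref{d3}, we have $\ga(G)\geq2+\ell/2-v$ and
\[\ga(G^B)=\ga(G)+v-z\geq2+\ell/2-z\geq2+(r-2)z/2.\]
If $r=2$, this gives $\ga(G^B)\geq2$. Also $\ga(G)\geq2$, because by Proposition~\ref{p.zig} the surface contains a two-sided non-contractible simple closed curve, and neither the sphere nor $\rp$ does.

Suppose then that $r\geq3$. Substituting \eqref{e.many} and $z\geq v-2r+3$ into the two bounds above gives
\begin{equation}\label{e.both}
\min\{\ga(G),\ga(G^B)\}\geq 2+\frac{(r-2)v}{2}-\frac{r(2r-3)}{2}.
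\end{equation}
If $r=3$, then $u^2/4\geq\ell'\geq u+3$, since $H'$ is simple and bipartite. So $u\geq6$ and $v\geq12$, and the right-hand side of \eqref{e.both} exceeds $3$, as required.

Now let $r\geq4$. We claim that $v\geq r(2r-3)-2$. By \eqref{e.rest} and Lemma~\ref{l.girth}, $H'$ has a spanning subgraph of girth at least $2r$ and average degree at least $r-2+(r+2)/u$. If $r\geq5$, then \eqref{e.moore} gives $u\geq2(2^r-1)\geq2r^2$, which proves the claim. If $r=4$ and $u\leq9$, then the average degree is at least $8/3$, and \eqref{e.moore} gives $u\geq2(1+\frac53+\frac{25}9)>9$, a contradiction. So for $r=4$ we have $v\geq10+8$, which is again the claim.

By the claim, \eqref{e.many} and Lemma~\ref{l.girth}, $H$ has a spanning subgraph of girth at least $2r$ and average degree at least
\[\frac{\ell+2}{v}\geq r-\frac{r(2r-3)-2}{v}\geq r-1.\]
Applying \eqref{e.moore} once more,
\[\frac{(r-2)v}{2}\geq\sum_{i=1}^{r}(r-2)^i\geq(r-2)^r+2^r-2\geq(r-2)^r+\frac{r(2r-3)}{2}.\]
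Item~\ref{d3} now follows from \eqref{e.both}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Every part of the theorem follows once we show that at least one of the following holds:
\begin{enumerate}
\item[(a)] $\ga(G^A)=\ga(G)+2\la(A)$;
\item[(b)] $\la(A)\geq r-1$ and $\ga(G^A)\geq\ga(G)+2r-2$;
\item[(c)] $\la(A)\geq r-1$, and the three conclusions of Lemma~\ref{l.dense} hold with $A$ in place of $B$.
\end{enumerate}

We use induction on $|E|$. If $G$ is not prime, then by Proposition~\ref{p.join} it is a join $P\vee Q$ with $Q$ plane and $\rho(P)\geq r$. Passing from $P$ and $A\cap E(P)$ to $G$ and $A$ leaves the genus of the ribbon graph unchanged, and does not lower the largest degree of a vertex or of a face. It adds some $t\geq0$ to $\la$ and, by Lemma~\ref{l.flat} applied to $Q$, adds $2t$ to the genus of the partial dual. So each of (a), (b) and (c) passes from $P$ to $G$.

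We may therefore assume that $G$ is prime, so that $R$ is simple. If every cycle of $H(A)$ is contractible, then (a) holds by Lemma~\ref{l.flat}. Otherwise $\la(A)\geq r-1$ by Lemma~\ref{l.lambda}, and we may assume that (b) fails, so that $\ga(G^A)\leq\ga(G)+2r-3$. Among the sets $B$ such that $\ga(G^B)\leq\ga(G^A)$ and $H(B)$ has a non-contractible cycle, choose one for which $H(B)$ has the fewest corners. We will show that no zigzag of $H(B)$ is contractible. Lemma~\ref{l.dense} then gives (c).

Suppose that some zigzag is contractible. In deriving a contradiction we are free to replace $B$ by $B^c$, or $G$ by $G^*$, since neither change affects interfaces or genera. By Proposition~\ref{p.zig} we may thus assume that the zigzag corresponds to a boundary component of $(V,B)$. This curve bounds a disc. It has $(V,B)$ on one side and the ribbon subgraph $(F,B^c)$ of $G^*$ on the other. Replacing $G$ and $B$ by $G^*$ and $B^c$ if necessary, we may assume that the component $K$ of $(V,B)$ that meets the curve lies in the disc.

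The set $C=E(K)$ is null in $G$, so $\ga(G^{B\bs C})\leq\ga(G^B)$ by Item~\ref{n1} of Lemma~\ref{l.null}. The interface $H(B\bs C)$ is obtained from $H(B)$ by deleting the corners at vertices of $K$, and these include the corners of the zigzag. By the choice of $B$, every cycle of $H(B\bs C)$ is contractible. Lemma~\ref{l.flat} now shows that $B\bs C$ or $B^c\cup C$ is null in $G$. In the first case $B$ is null, since each of its cycles lies in $C$ or in $B\bs C$. In the second case $B^c$ is null. Either way, Item~\ref{n2} of Lemma~\ref{l.null} and Lemma~\ref{l.lambda} give
\[\ga(G^B)\geq\ga(G)+2\la_{G^*}(B)\geq\ga(G)+2r-2,\]
which is a contradiction.
\end{proof}

\section{Characterizing partial duals of a given genus}\label{s4}

We now use Theorem~\ref{t.main} to obtain versions, for every surface, of the characterizations and the local move of \cite{Mo13}.

\begin{theorem}\label{t.char}
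Let $G$ be a connected ribbon graph with $\rho(G)\geq r\geq2$, and let $A\subseteq E(G)$. Suppose that $k\leq\ga(G)+2r-3$ and $\min\{k,\ga(G)\}\leq(r-2)^r+1$. Then $\ga(G^A)=k$ if and only if $2\la(A)=k-\ga(G)$.
\end{theorem}

\begin{proof}
Each of the two conditions implies that $\la(A)\leq r-2$: the first by Item~\ref{m2} of Theorem~\ref{t.main}, and the second directly. Item~\ref{m1} of that theorem then shows that they are equivalent.
\end{proof}

\begin{theorem}\label{t.same}
Let $G$ be a connected ribbon graph with $\rho(G)\geq r\geq2$, let $A\subseteq E(G)$, and suppose that $\min\{\ga(G),\ga(G^A)\}\leq(r-2)^r+1$. Then the following are equivalent.
\begin{enumerate}
\item\label{s1} $\ga(G^A)\leq\ga(G)+1$.
\item\label{s2a} $A$ defines a biseparation of $G$.
\item\label{s3a} $A$ defines a join-biseparation of $G$.
\item\label{s4a} $\ga(G^A)=\ga(G)$.
\end{enumerate}
When they hold, $G$ and $G^A$ are related by dualling join-summands.
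\end{theorem}

\begin{proof}
If $\la(A)\geq1$, then $\ga(G^A)\geq\ga(G)+2$ by Items~\ref{m1} and~\ref{m2} of Theorem~\ref{t.main}. So Item~\ref{s1} implies Item~\ref{s2a}.

Suppose that $\la(A)=0$, and write $G=G_1\vee\cdots\vee G_l$ with each $G_i$ prime. By repeated use of Proposition~\ref{p.join}, each $G_i$ has representativity at least two, and so has a simple radial graph. By additivity, $\la_{G_i}(A\cap E(G_i))=0$. Lemma~\ref{l.lambda} shows that $A$ contains all or none of $E(G_i)$. So Item~\ref{s2a} implies Item~\ref{s3a}.

A join-biseparation has $\la(A)=0$, so Item~\ref{s3a} implies Item~\ref{s4a} by Theorem~\ref{t.main}. Item~\ref{s4a} clearly implies Item~\ref{s1}.

Finally, by \cite[Lemma~5.10]{Mo13}, forming the partial dual with respect to one summand of a sequence of joins dualizes that summand, and can be achieved by dualling join-summands. Apply this to each summand contained in $A$.
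\end{proof}

The next statement has no hypothesis on $G$. It says that whenever the join-biseparation description fails, there is a very short non-contractible curve.

\begin{corollary}\label{c.short}
If $\ga(G^A)=k\leq\ga(G)+1$ and $A$ does not define a join-biseparation of $G$, then $\rho(G)\leq(1+o(1))\log k/\log\log k$ as $k\to\infty$.
\end{corollary}

\begin{proof}
By Theorem~\ref{t.same}, $(r-2)^r+2\leq k$ for every integer $r$ with $2\leq r\leq\rho(G)$.
\end{proof}

\begin{remark}
For $r=2$ the hypothesis of Theorem~\ref{t.same} is that $G$ or $G^A$ is plane or projective-plane. We then recover \cite[Theorems~4.3, 5.4 and~5.8]{Mo13} for ribbon graphs of representativity at least two, a class that includes all plane graphs. Our theorems make no claim about representativity one, and in higher genus $\la$ cannot control that case. Indeed, every connected ribbon graph is a partial dual of a one-vertex ribbon graph, and in a one-vertex ribbon graph $\la$ vanishes identically.
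\end{remark}

\section{Sharpness of the bounds}\label{s5}

We treat the three items of Theorem~\ref{t.main} in turn.

\subsection{The range of the genus formula}

\begin{example}\label{x.rp}
Let $r\geq2$, and let $G_0$ be a graph of representativity $r$ in $\rp$. A shortest non-contractible cycle of its radial graph passes through $r$ vertices and $r$ faces. Draw a new edge along this cycle in each of these faces. Let $A$ be the set of new edges and $G$ the resulting graph. Adding edges does not lower representativity, so $\rho(G)\geq r$.

As $A^c$ is connected and spanning, $\la(A)=\rk(A)=r-1$. As $A$ is a one-sided cycle, $f(A)=|V|-r+1$, while $f(A^c)=|F|-r$. By \eqref{e.euler},
\[\ga(G^A)-\ga(G)=2r-1=2\la(A)+1.\]
So Item~\ref{m1} of Theorem~\ref{t.main} does not extend to $\la(A)=r-1$, and \eqref{e.intro} is false with any larger number in place of $2r-2$.
\end{example}

\subsection{The hypothesis on the genus}

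\begin{theorem}\label{t.girth}
For every sufficiently large $r$ there is an orientable ribbon graph $G$ with $\rho(G)\geq r$, and a set $A\subseteq E(G)$, such that
\[\ga(G^A)<\ga(G)\leq(24r)^{3r/2}.\]
\end{theorem}

\begin{proof}
We construct an interface with more zigzags than nodes, and then build $G$ around it.

For odd $j$ and each prime power $q$, Lazebnik, Ustimenko and Woldar \cite{LUW} construct a bipartite $q$-regular graph of girth at least $j+5$ with at most $2q^{j-\lfloor(j+2)/4\rfloor+1}$ vertices. Take $j=2r-5$, and let $q$ be a power of two with $12r\leq q<24r$. The graph has girth at least $2r$, order $n\leq2q^{3r/2-1}$, and at least $6rn$ edges.

For large $r$ we have $n<2(2r-1)^{2r-1}$. So, by \eqref{e.moore}, every spanning subgraph with at least $rn$ edges has a cycle of length at most $4r$. We can therefore choose $n+1$ edge-disjoint cycles greedily. Some component $H$ of their union contains more of the chosen cycles than it has nodes. Call the two colour classes of $H$ its vertex nodes and its face nodes.

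Direct each of the cycles. At a node of $H$, let $i_t$ and $o_t$ be the incoming and outgoing edges of the $t$-th cycle through it. Embed $H$ cellularly in an oriented surface $\Sigma$, using the clockwise order $i_1,o_1,i_2,o_2,\ldots$ at vertex nodes and $o_1,i_1,o_2,i_2,\ldots$ at face nodes. Incoming and outgoing edges alternate, so each face of $H$ lies to the left of all of its edges or to the right of all of them. Each chosen cycle turns through a sector of a left face at its vertex nodes, and through a sector of a right face at its face nodes.

In each face of $H$ draw $r$ concentric cycles, each of the same length as the boundary walk. Join corresponding nodes of consecutive cycles, and join the outermost cycle to the boundary walk in the same way. Then add a central node adjacent to alternate nodes of the innermost cycle. The result is a bipartite quadrangulation of $\Sigma$, and hence the radial graph $R$ of a ribbon graph $G$.

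Let $A$ correspond to the quadrilaterals in the left faces. Then $H(A)=H$ and each chosen cycle in $H$ is a zigzag, so $\ga(G^A)<\ga(G)$ by Proposition~\ref{p.zig}. Also $\ga(G)\leq|E(H)|\leq qn/2\leq(24r)^{3r/2}$.

Finally, consider a cycle of $R$ of length less than $2r$. If it passes through a central node, then it cannot reach $H$, and so lies in a disc. If not, it can be pushed outwards to a closed walk in $H$ of no greater length, which is contractible because $H$ has girth at least $2r$. Thus $\rho(G)\geq r$.
\end{proof}

In these examples $\rho(G)\geq(\frac23-o(1))\log\ga(G)/\log\log\ga(G)$. Since $G$ and $G^A$ are orientable, $\ga(G)-\ga(G^A)=2t$ for some integer $t$. Join to $G$ a plane graph that has an edge set with $\la=t$, and add that set to $A$. This gives examples, with the same bounds, in which $\ga(G^A)=\ga(G)$ but $A$ does not define a biseparation.

\begin{remark}\label{r.gap}
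The least genus at which Theorem~\ref{t.same} fails for representativity $r$ thus lies between $r^{(1-o(1))r}$ and $r^{(3/2+o(1))r}$. We have not closed this gap, which comes from the extremal theory of girth. The proof of Lemma~\ref{l.dense} extracts from any counterexample with $r\geq4$ a graph of order $O(\ga(G))$, average degree at least $r-1$ and girth at least $2r$. Conversely, smaller bipartite graphs of degree between $12r$ and $24r$ and girth at least $2r$ would improve Theorem~\ref{t.girth} by the same proof. If such graphs exist with $r^{(1+o(1))r}$ vertices, then the constant in Corollary~\ref{c.short} is exact.
\end{remark}

\subsection{The factor $1-2/r$}

\begin{theorem}\label{t.cox}
For all integers $r\geq2$ and $m>2r$ there is a ribbon graph $G$ with $\rho(G)\geq r$ and $\ga(G)\geq m$, and a set $A\subseteq E(G)$ with $\la(A)\geq1$, such that
\[\ga(G^A)-2=\frac{1-2/r}{1-2/m}\,\bigl(\ga(G)-2\bigr).\]
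\end{theorem}

Letting $m\to\infty$ shows that Item~\ref{m3} of Theorem~\ref{t.main} has the best possible factor for each $r$. For $r=2$ we get ribbon graphs of representativity at least two and unbounded genus that have a partial dual of Euler genus two.

The examples come from the Coxeter group $W$ generated by involutions $b_1,b_2,w_1,w_2$ subject to
\begin{gather}
(b_1b_2)^m=(w_1w_2)^m=(b_1w_1)^2=(b_2w_2)^2=1,\label{e.rel1}\\
(b_1w_2)^r=(b_2w_1)^r=1.\label{e.rel2}
\end{gather}
Let $W_0$ be the group obtained by omitting the relations \eqref{e.rel2}. An \emph{alternation} of a word in the generators is a pair of cyclically consecutive letters, one of them a $b_i$ and the other a $w_j$. The number of alternations is always even.

\begin{lemma}\label{l.word}
If a word is trivial in $W$ and has fewer than $2r$ alternations, then it is trivial in $W_0$.
\end{lemma}

\begin{proof}
If $r=2$, then $W$ is the direct product of the dihedral groups $\langle b_1,b_2\rangle$ and $\langle w_1,w_2\rangle$. After a cyclic shift, the word is a word in the $b_i$ followed by a word in the $w_j$. Each is trivial in its dihedral group, and the result follows.

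Let $r\geq3$. A word that is trivial in $W$ bounds a van Kampen diagram (see \cite{LS}). Its edges are labelled by generators, and its faces are polygons given by the relations \eqref{e.rel1} and \eqref{e.rel2}, so they are squares, $2r$-gons and $2m$-gons. Suppose that the lemma is false. Choose a counterexample and a diagram $D$ for it with the fewest faces and, subject to this, the fewest edges. Then $D$ contains a $2r$-gon, and it has three further properties.
\begin{itemize}
\item It is a disc. Otherwise it splits at a cut vertex into two smaller diagrams. Their boundary words have no more alternations than that of $D$, and one of them is non-trivial in $W_0$.
\item Faces that share an edge come from different relations, since otherwise they could be cancelled.
\item No $2m$-gon has an edge on the boundary. Deleting such a face and edge would replace a letter $b_i$ by a word in $b_1,b_2$, or a letter $w_j$ by a word in $w_1,w_2$. This changes neither the number of alternations nor the element of $W_0$.
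\end{itemize}

Give each square angles $\pi/2$, each $2r$-gon angles $\pi/2+\pi/m$, and each $2m$-gon angles $\pi-\pi/m$. Let $\theta(x)$ be the total angle at a vertex $x$ of $D$. Define the curvature of $x$ to be $2\pi-\theta(x)$ if $x$ is interior, and $\pi-\theta(x)$ if $x$ is on the boundary. Define the curvature of a face to be $2\pi$ minus the sum of its exterior angles. By Euler's formula the curvatures sum to $2\pi$.

Squares and $2m$-gons have curvature zero, and a $2r$-gon has curvature
\[2\pi-r\pi+2r\pi/m<(3-r)\pi\leq0.\]
By the second property, any three consecutive edges at an interior vertex have different labels, so the vertex has degree at least three. If it has degree three, then it meets one polygon of each size, and $\theta=2\pi$. If it has larger degree, then $\theta\geq2\pi$. Every boundary vertex has $\theta\geq\pi/2$. A boundary vertex that is not at an alternation meets at least two faces, by the third property, and so has $\theta\geq\pi$.

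If there are $c$ alternations, it follows that $2\pi<c\pi/2+(3-r)\pi$, that is, $c>2r-2$. As $c$ is even, $c\geq2r$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.cox}]
Finitely generated Coxeter groups are linear, and hence residually finite. So $W$ has a finite quotient $\Gamma$ in which no non-trivial element of length at most $2rm$ becomes trivial. In particular, each dihedral group generated by two of the four generators embeds in $\Gamma$. Put $\ell=|\Gamma|$, so that $\ell\geq2m$.

Take the $4$-regular Cayley graph of $\Gamma$, and attach a disc to each of its two-coloured cycles with colours $\{b_1,b_2\}$, $\{b_2,w_2\}$, $\{w_2,w_1\}$ or $\{w_1,b_1\}$. Each element of $\Gamma$ is surrounded by four discs, in this cyclic order, so we obtain a closed surface $\Sigma$. Place a vertex node in each $\{b_1,b_2\}$-disc and a face node in each $\{w_1,w_2\}$-disc. Draw a corner through each element of $\Gamma$, joining the nodes of the two such discs that meet there. This gives a bipartite quadrangulation $R$, with one quadrilateral for each square. Let $G$ be the ribbon graph with radial graph $R$, and let $A$ correspond to the $\{b_1,w_1\}$-squares.

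The graph $R$ has $\ell$ corners, $\ell/m$ nodes and $\ell/2$ faces. Also $H(A)=R$, and its zigzags follow the $\{b_1,w_2\}$-cycles and $\{b_2,w_1\}$-cycles, of which there are $\ell/r$ in total. By Euler's formula and Proposition~\ref{p.zig},
\[\ga(G)-2=\ell\Bigl(\frac12-\frac1m\Bigr)\qquad\text{and}\qquad\ga(G^A)-2=\ell\Bigl(\frac12-\frac1r\Bigr).\]
This gives the stated identity, and shows that $\ga(G)\geq m$.

Consider a cycle of $R$ of length less than $2r$. Replace each passage through a node by a path of length at most $m$ round the boundary of its disc. The result is a homotopic closed walk in the Cayley graph, whose word has length less than $2rm$ and has fewer than $2r$ alternations. This word is trivial in $\Gamma$, hence in $W$, and hence in $W_0$ by Lemma~\ref{l.word}. The relations \eqref{e.rel1} bound discs in $\Sigma$, so the cycle is contractible. Thus $\rho(G)\geq r$.

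Finally, $\ga(G^A)\neq\ga(G)$, so $\la(A)\geq1$ by Item~\ref{m1} of Theorem~\ref{t.main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHL} N.~Alon, S.~Hoory and N.~Linial, The Moore bound for irregular graphs, \emph{Graphs Combin.} \textbf{18} (2002), 53--57.

\bibitem{Ar} D.~Archdeacon, Densely embedded graphs, \emph{J. Combin. Theory Ser. B} \textbf{54} (1992), 13--36.

\bibitem{Ch09} S.~Chmutov, Generalized duality for graphs on surfaces and the signed Bollob\'as--Riordan polynomial, \emph{J. Combin. Theory Ser. B} \textbf{99} (2009), 617--638.

\bibitem{Ch24} S.~Chmutov, Partial duality for ribbon graphs, arXiv:2402.06980.

\bibitem{CVT} S.~Chmutov and F.~Vignes-Tourneret, Partial duality of hypermaps, \emph{Arnold Math. J.} (2022), doi:10.1007/s40598-021-00194-8.

\bibitem{CHMMN} C.~Chun, R.~Hall, C.~Merino, I.~Moffatt and S.~Noble, The structure of delta-matroids with width one twists, \emph{Electron. J. Combin.} \textbf{25} (2018), arXiv:1705.09129.

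\bibitem{EZ} M.~N.~Ellingham and X.~Zha, Partial duality and closed 2-cell embeddings, \emph{J. Comb.} \textbf{8} (2017), 227--254.

\bibitem{GMT} J.~L.~Gross, T.~Mansour and T.~W.~Tucker, Partial duality for ribbon graphs, I: Distributions, \emph{European J. Combin.} \textbf{86} (2020), 103084.

\bibitem{LUW} F.~Lazebnik, V.~A.~Ustimenko and A.~J.~Woldar, A new series of dense graphs of high girth, \emph{Bull. Amer. Math. Soc.} \textbf{32} (1995), 73--79.

\bibitem{LS} R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem{Mo12} I.~Moffatt, Partial duals of plane graphs, separability and the graphs of knots, \emph{Algebr. Geom. Topol.} \textbf{12} (2012), 1099--1136.

\bibitem{Mo13} I.~Moffatt, Separability and the genus of a partial dual, \emph{European J. Combin.} \textbf{34} (2013), 355--378, arXiv:1108.3526.

\bibitem{Mo16} I.~Moffatt, Ribbon graph minors and low-genus partial duals, \emph{Ann. Comb.} \textbf{20} (2016), arXiv:1502.00269.

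\bibitem{Moh} B.~Mohar, Uniqueness and minimality of large face-width embeddings of graphs, \emph{Combinatorica} \textbf{15} (1995), 541--556.

\bibitem{MT} B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, 2001.

\bibitem{RV} N.~Robertson and R.~P.~Vitray, Representativity of surface embeddings, in \emph{Paths, Flows, and VLSI-Layout}, Springer, 1990, 293--328.

\bibitem{ST} P.~D.~Seymour and R.~Thomas, Uniqueness of highly representative surface embeddings, \emph{J. Graph Theory} \textbf{23} (1996), 337--349.

\end{thebibliography}

\end{document}
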